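\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{prob}{Problem}
\renewcommand{\theprob}{\Alph{prob}}

\newcommand{\la}{\lambda}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\fo}{\mathfrak o}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S_q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sS}{\mathsf S}
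\newcommand{\sT}{\mathsf T}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

\title[Grassmannians of finite type]{Cellular bases for Grassmannians of submodules and a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the representations of $\GL_n(\fo_\ell)$ on Grassmannians of
submodules of $\fo_\ell^n$, where $\fo_\ell$ is a finite principal ideal
local ring of length $\ell$. We decompose them for every type of submodule
when $\ell\le3$, and for the types $(\ell^a1^b)$ and $(\ell^a(\ell-1)^b)$ when
$\ell$ is arbitrary, with no restriction on $n$. The multiplicities are
coefficients of products of Schur polynomials, and the Hecke algebras inherit
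cellular bases from $q$-Schur algebras. Up to a normalization, these are the
only types whose multiplicities are independent of the residue field, and the
only types whose Hecke algebra is cellular over $\bQ$ for every residue field.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Grassmannians of vector spaces}
Let $k$ be a finite field of order $q$ and characteristic $p$. The
intertwining operators between the permutation representations of $\GL_n(k)$
on Grassmannians and flag spaces form a $q$-Schur algebra. By work of Murphy
\cite{Mu} and of Dipper and James \cite{DJ}, this algebra has a cellular basis
indexed by pairs of semistandard tableaux; see \cite{Ma}. The irreducible
constituents of these representations are therefore defined over $\bQ$. Their
multiplicities are the coefficients of Schur polynomials, and so do not depend
on $k$. We determine how much of this survives for Grassmannians over a local
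ring.

\subsection{Grassmannians of $\fo$-modules}\label{intro2}
Let $\fo$ be a complete discrete valuation ring with uniformizer $\pi$ and
residue field $k$, and put $\fo_\ell=\fo/\pi^\ell\fo$. Let $V=\fo_\ell^n$ and
$G=\GL(V)$. A submodule of $V$ has \emph{type} $\la=(\la_1,\dots,\la_n)$,
where $\ell\ge\la_1\ge\dots\ge\la_n\ge0$, if it is isomorphic to
$\bigoplus\fo_{\la_i}$. We count zeros among the parts of $\la$. The
submodules of type $\la$ form a $G$-orbit $X_\la$. Let $\cF_\la=\bQ(X_\la)$ be
the space of rational valued functions on it, and let
$\cH_\la=\End_G(\cF_\la)$. Onn and Singla \cite{OS1} posed two problems for
flags of submodules, which for Grassmannians read as follows.

\begin{prob}\label{pA}
Determine the irreducible constituents of $\cF_\la$ and their multiplicities.
\end{prob}

\begin{prob}\label{pB}
Construct a cellular basis of $\cH_\la$.
\end{prob}

The stabilizer of $x_\la=\bigoplus\pi^{\ell-\la_i}\fo_\ell e_i$ is given by
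\begin{equation}\label{stab}
g_{ij}\equiv0\pmod{\pi^{\la_j-\la_i}}\qquad(j<i).
\end{equation}
As a $\GL_n(\fo)$-set, $X_\la$ thus depends only on the differences of the
parts. So we lose nothing by assuming that $\la$ is \emph{reduced}, meaning
that $\la_1=\ell$ and $\la_n=0$. Since $\ell=1$ is the field case, we take
$\ell\ge2$ throughout.

Free submodules were treated by Hill \cite{Hi} and by Bader and Onn
\cite{BO1,BO2}; see also the recent paper of Lavi \cite{La}. For $\la$ of rank
at most $n/2$, \cite{BO1} also gives the multiplicities in $\cF_\la$ of those
irreducibles which occur for free submodules. Crisp, Meir and Onn \cite{CMO}
place this labelling within a general stratification of the representations of
$G$. When $n=3$, each $\cF_\la$ embeds in the representation on complete free
flags. That representation was studied by Campbell and Nevins \cite{CN} and
decomposed in \cite{OS2}, and its decomposition depends on $q$. To our
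knowledge, the strongest solution of the two problems for non-free types and
general $n$ is the main theorem of \cite{OS1}. It covers $\ell=2$ and
$\la=(2^a1^b0^{n-a-b})$ under the assumptions $n\ge2(a+b)$ and $b\ge a$.

Borrowing a term from \cite{MWZ}, we say that a reduced $\la$ is of
\emph{finite type} if all its parts lie in one of the sets
\begin{equation}\label{list}
\text{(i) }\{0,1,\ell\},\qquad\text{(ii) }\{0,\ell-1,\ell\},\qquad
\text{(iii) }\{0,1,2,3\}\text{ with }\ell=3.
\end{equation}
We solve Problems \ref{pA} and \ref{pB} for all these types and all $n$
(Theorem \ref{main} and Corollary \ref{decomp}). This removes both assumptions
at length two, settles length three, and gives non-free families of every
length. For example, when $\ell=3$ the constituents are indexed by two
partitions $\nu,\mu$, with at most four and three rows respectively, and three
integers $j,r,r'\ge0$, such that $|\nu|+2|\mu|+2j+3r+3r'=n$. The multiplicity
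in $\cF_\la$ is the coefficient of $z^\la=z_{\la_1}\cdots z_{\la_n}$ in
\[
s_\nu(z_3,z_2,z_1,z_0)\;s_\mu(z_3z_1,z_3z_0,z_2z_0)\;
(z_3z_0)^j(z_3z_2z_0)^r(z_3z_1z_0)^{r'}.
\]

We then prove that the list \eqref{list} cannot be enlarged (Theorem
\ref{converse}). For every other reduced $\la$ the number of constituents is
unbounded in $q$, and for $q\ge8$ the $\bQ$-algebra $\cH_\la$ has no cellular
basis. We do not decompose $\cF_\la$ for these remaining types, although for
those with parts in $\{0,1,\ell-1,\ell\}$ we reduce the question to the
residue field (Theorem \ref{reduction}).

The tools are classical: the method of little groups, and Clifford theory over
a congruence kernel, which is used for these groups in \cite{Hi,Si}. We also
use the inclusion operators between Grassmannians, which are central in
\cite{BO1}. The main point is that they identify the constituents of the
congruence kernel canonically, so that what is left is a permutation
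representation of a linear group over $k$.

\section{Preliminaries}

\subsection{Hecke algebras}
Let $\Gamma$ be a finite group. A \emph{weighted $\Gamma$-set} is a finite
$\Gamma$-set $X$ with an invariant function, the weight, whose values are
monomials in commuting variables. Put $\cH(\Gamma,X)=\End_\Gamma(\bQ(X))$, and
let $1_w$ be the projection onto the functions supported on points of weight
$w$. Weights multiply in products of sets and in tensor products of algebras.
\emph{All isomorphisms of Hecke algebras below preserve the idempotents
$1_w$.} The group $\Aut(\bC)$ acts on the matrix entries of
$\cH_\bC(\Gamma,X)=\End_\Gamma(\bC(X))$, with fixed ring $\cH(\Gamma,X)$.
Hence an isomorphism of complexified algebras which commutes with $\Aut(\bC)$
restricts to an isomorphism of the rational algebras.

\subsection{Cellular algebras and $q$-Schur algebras}
A basis $\{c^\tau_{st}\}$ of an algebra, with $\tau$ in a poset, is
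\emph{cellular} \cite{GL} if two conditions hold. First,
$c^\tau_{st}\mapsto c^\tau_{ts}$ is an anti-automorphism. Second, for each
element $a$ we have $ac^\tau_{st}\equiv\sum_vr_a(v,s)c^\tau_{vt}$ modulo basis
elements with larger $\tau$, with coefficients independent of $t$. Cellular
bases pass to direct products and tensor products. Every simple module of a
cellular algebra over a field is absolutely simple \cite[Theorem 3.4]{GL}.

An \emph{alphabet} is a list $\cA=(w_1,\dots,w_d)$ of monomials. For a
$k$-space $E$, let $\Fl(E,\cA)$ be the set of chains
$0=E_0\subset\dots\subset E_d=E$, weighted by
$\prod w_i^{\dim E_i/E_{i-1}}$. Here and below inclusions need not be strict.
The algebra
\[
\cS(\cA,m)=\cH\big(\GL_m(k),\Fl(k^m,\cA)\big)
\]
is a $q$-Schur algebra. For a single letter $w$, it is $\bQ$, placed in weight
$w^m$. The weight of a tableau with entries in $\{1,\dots,d\}$ is the product
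of the letters $w_i$ over its entries $i$.

\begin{thm}[{Murphy, Dipper--James; see \cite{DJ} and \cite[Chapter 4]{Ma}}]\label{MDJ}
The algebra $\cS(\cA,m)$ is split semisimple. It has a basis
$\{\varphi_{\sS\sT}\}$, cellular for the dominance order, indexed by pairs of
semistandard tableaux of a common shape $\nu\vdash m$ with entries in
$\{1,\dots,d\}$. If $\sS,\sT$ have weights $w,w'$, then
$\varphi_{\sS\sT}=1_w\varphi_{\sS\sT}1_{w'}$. The simple modules $W_\nu$ are
indexed by the partitions of $m$ with at most $d$ rows, and
$\sum_w\dim(1_wW_\nu)\,w$ is the Schur polynomial $s_\nu(\cA)$.
\end{thm}

\subsection{Little groups}
We need the Wigner--Mackey method \cite[\S8.2]{Se} in a rational form. Let
$\Gamma=N\rtimes L$, where $N$ is a $k$-space on which $L$ acts linearly. Let
$X$ be a weighted $\Gamma$-set in which all stabilizers $N_x$ are subspaces.
Suppose that $X^0$ is an $L$-stable set of representatives of the $N$-orbits.
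For $\alpha\in N^*$ put $X^\alpha=\{x\in X^0\mid\alpha(N_x)=0\}$.

\begin{lem}\label{little}
Suppose that for all $\alpha\in N^*$ and $a\in k^\times$ some element of $L$
sends $\alpha$ to $a\alpha$ and fixes $X^\alpha$ pointwise. Then
$\cH(\Gamma,X)\cong\prod_\alpha\cH(L_\alpha,X^\alpha)$, where $\alpha$ runs
over representatives of the $L$-orbits in $N^*$.
\end{lem}

\begin{proof}
Fix a non-trivial additive character $\psi_0$ of $k$. The vectors
\[
v_{\alpha,x}=\sum_{u\in N}\psi_0(\alpha(u))\,\delta_{ux}
\qquad(\alpha\in N^*,\ x\in X^\alpha)
\]
form a basis of $\bC(X)$. Those with a given $\alpha$ span an eigenspace of
$N$, and $hv_{\alpha,x}=v_{h\alpha,hx}$ for $h\in L$. Thus an operator $T$
commutes with $\Gamma$ exactly when
\begin{equation}\label{Talpha}
Tv_{\alpha,x}=\sum_{y\in X^\alpha}T_\alpha(y,x)v_{\alpha,y},\qquad
T_{h\alpha}(hy,hx)=T_\alpha(y,x)\quad(h\in L).
\end{equation}
So $T\mapsto(T_\alpha)$ is the required isomorphism over $\bC$. Let
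$\sigma\in\Aut(\bC)$, and write $\sigma\psi_0=\psi_0(a\,\cdot)$. Then
$(\sigma T)_{a\alpha}=\sigma(T_\alpha)$, while
$(\sigma T)_{a\alpha}=(\sigma T)_\alpha$ by the hypothesis and \eqref{Talpha}.
Hence the isomorphism commutes with $\sigma$.
\end{proof}

\section{The Field Case}

This section computes the two Hecke algebras over $k$ to which the module case
will be reduced.

\subsection{A parabolic subgroup acting on subspaces}
Let $P$ be the stabilizer of a flag $0=E_0\subset\dots\subset E_s=E$, and put
$e_i=\dim E_i/E_{i-1}$. For $U\subset E$, let $\gr_iU$ be the image of
$U\cap E_i$ in $E_i/E_{i-1}$. Let $\cB_1$ be an alphabet with $d\ge2$ letters,
the last of which is $w_1$, and let $\cB_i=(v_i,w_i)$ for $2\le i\le s$. Let
$\cZ$ be the set of chains $S_1\subset\dots\subset S_{d-2}\subset U$ in $E$
with all $S_h\subset E_1$. Such a chain induces an element of
$\Fl(E_i/E_{i-1},\cB_i)$ for each $i$, and we give it the product of their
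weights.

\begin{prop}\label{parabolic}
We have
\[
\cH(P,\cZ)\cong\prod\ \bigotimes_i\cS(\cB_i,m_i)\otimes
\bigotimes_{h<i}\cS\big((w_hv_i),r_{hi}\big).
\]
The product is over all non-negative integers $m_i,r_{hi}$ such that
$m_i+\sum_{h<i}r_{hi}+\sum_{h>i}r_{ih}=e_i$ for every $i$.
\end{prop}

\begin{proof}
We use induction on $s$, the case $s=1$ being a definition. Choose a
complement $E'$ of $E_1$, and let $P'$ be the stabilizer of the induced flag
in $E'\cong E/E_1$. Then $P=N\rtimes L$, with $N=\Hom(E',E_1)$ and
$L=\GL(E_1)\times P'$. The chains with $U=U_1\oplus U'$, where
$U_1\subset E_1$ and $U'\subset E'$, form an $L$-stable set $\cZ^0$ of
representatives of the $N$-orbits. The stabilizer in $N$ of such a chain is
$\{u\mid uU'\subset U_1\}$. Identify $N^*$ with $\Hom(E_1,E')$ by the trace.
Then $\alpha$ annihilates this stabilizer if and only if
$U_1\subset\ker\alpha$ and $\im\alpha\subset U'$. Therefore
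\begin{equation}\label{Zalpha}
\cZ^\alpha=\Fl(\ker\alpha,\cB_1)\times\{\text{subspaces of }E'/\im\alpha\}.
\end{equation}
The scalars in $\GL(E_1)$ rescale $\alpha$ and fix $\cZ^0$ pointwise, so Lemma
\ref{little} applies.

Choose a basis of $E'$ adapted both to its flag and to $\im\alpha$. It shows
that the $L$-orbits in $N^*$ are classified by the numbers
$r_{1i}=\dim\gr_i(\im\alpha)$ for $i\ge2$, subject to $r_{1i}\le e_i$ and
$m_1=e_1-\sum r_{1i}\ge0$. It also shows that $L_\alpha$ acts on
\eqref{Zalpha} through the whole of $\GL(\ker\alpha)\times P''$. Here $P''$
stabilizes the induced flag in $E'/\im\alpha$, whose steps have dimensions
$e_i-r_{1i}$. The weight of a point of $\cZ^\alpha$ is the product of the
weights of its two components, multiplied by $\prod_i(w_1v_i)^{r_{1i}}$. The
induction hypothesis for $P''$ completes the proof.
\end{proof}

\subsection{Flags linked by an isomorphism}
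Let $E$ and $W$ be $k$-spaces, and let $E'$ be a second copy of $E$. Let
$\Gamma$ be the group of block upper triangular automorphisms of
$E\oplus W\oplus E'$ whose first and last diagonal blocks are equal. Let $\cZ$
be the set of flags $U\subset S\subset U'$ such that
$E\subset S\subset E\oplus W$ and the projection of $U'$ to $E'$, viewed in
$E$, lies in $U$. We use the weight
$z_3^{\dim U}z_2^{\dim S/U}z_1^{\dim U'/S}z_0^{\operatorname{codim}U'}$. For
$a\in k^\times$, let $t_a$ act by $a$ on $E$ and trivially on $W\oplus E'$. It
permutes $\cZ$.

\begin{prop}\label{linked}
The algebra $\cH(\Gamma,\cZ)$ is isomorphic to the product of the algebras
\begin{multline*}
\cS\big((z_3,z_2,z_1,z_0),m_1\big)\otimes\cS\big((z_3z_1,z_3z_0,z_2z_0),m_2\big)\\
\otimes\cS\big((z_3z_2z_0),r\big)\otimes\cS\big((z_3z_1z_0),r'\big)
\end{multline*}
over all non-negative integers with $m_1+r+r'=\dim W$ and $m_2+r+r'=\dim E$.
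Moreover, every $t_a$ commutes with $\cH(\Gamma,\cZ)$.
\end{prop}

\begin{proof}
The corner $\Hom(E',E)$ acts trivially, because $S\subset E\oplus W$ and
$U'\supset E$. The quotient of $\Gamma$ by it is $N\rtimes L$, with
$N=\Hom(W,E)\oplus\Hom(E',W)$ and $L=\GL(E)\times\GL(W)$. The first summand of
$N$ moves only $U$, and the second only $U'$. Hence each $N$-orbit contains
exactly one flag of the form
\[
U=E_2\oplus W_1,\qquad S=E\oplus W_2,\qquad U'=E\oplus W_3\oplus E_1',
\]
where $E_1\subset E_2\subset E$ and $W_1\subset W_2\subset W_3\subset W$. Its
weight is the product of the weights of $W_\bullet$ for the alphabet
$(z_3,z_2,z_1,z_0)$ and of $E_\bullet$ for the alphabet
$(z_3z_1,z_3z_0,z_2z_0)$. Its stabilizer in $N$ consists of the pairs $(u,v)$
with $uW_1\subset E_2$ and $vE_1'\subset W_3$.

An element of $N^*$ is a pair of maps $\alpha\colon E\to W$ and
$\beta\colon W\to E$. It annihilates this stabilizer if and only if
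\[
\im\beta\subset E_1\subset E_2\subset\ker\alpha,\qquad
\im\alpha\subset W_1\subset W_3\subset\ker\beta.
\]
So only pairs with $\alpha\beta=0$ and $\beta\alpha=0$ contribute. For such a
pair write
\[
E=\im\beta\oplus E^0\oplus E^1,\qquad W=\im\alpha\oplus W^0\oplus W^1,
\]
where in each case the first two summands add up to the kernel. The $L$-orbit
of the pair is determined by the ranks $r$ of $\alpha$ and $r'$ of $\beta$.
The set $\cZ^{(\alpha,\beta)}$ consists of a four-step flag in
$\ker\beta/\im\alpha\cong W^0$ and a three-step flag in
$\ker\alpha/\im\beta\cong E^0$. The stabilizer of the pair acts on it through
the whole of $\GL(W^0)\times\GL(E^0)$. The other four summands contribute
$(z_3z_2z_0)^r(z_3z_1z_0)^{r'}$ to the weight.

Letting scalars act on $\im\alpha$ and on $W^1$, we can send $(\alpha,\beta)$
to $(b\alpha,c\beta)$ for any $b,c\in k^\times$, while fixing
$\cZ^{(\alpha,\beta)}$ pointwise. So Lemma \ref{little} gives the isomorphism,
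and \eqref{Talpha} gives $T_{(b\alpha,c\beta)}=T_{(\alpha,\beta)}$ for all
$T\in\cH(\Gamma,\cZ)$. Since
$t_av_{(\alpha,\beta),x}=v_{(a^{-1}\alpha,\beta),x}$, it follows that $T$
commutes with $t_a$.
\end{proof}

\section{The Module Case}

A bar denotes reduction modulo $\pi$. For a free $\fo_\ell$-module $A$, let
$K_A$ be the kernel of $\GL(A)\to\GL(\bar A)$, and put $K=K_V$. Two bases of
$V$ with the same reduction differ by an element of $K$. Hence $K$ is
transitive on the direct decompositions of $V$, and on the chains of direct
summands, which have a prescribed reduction.

\subsection{Parameterizing set}\label{param}
Let $\Delta$ be one of the sets in \eqref{list}, and let $X_\Delta$ be the
union of the $X_\la$ with all parts in $\Delta$. We give $X_\la$ the weight
$z^\la$. We attach to $\Delta$ the following list $\cA_1,\dots,\cA_s$ of
alphabets, with repetitions as shown.
\[
\renewcommand{\arraystretch}{1.25}
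\begin{array}{c|c||c|c}
\text{case (i)}&\text{copies}&\text{case (iii)}&\text{copies}\\\hline
(z_\ell,z_1,z_0)&1&(z_3,z_2,z_1,z_0)&1\\
(z_\ell z_1,z_\ell z_0)&\ell-2&(z_3z_1,z_3z_0,z_2z_0)&1\\
(z_\ell z_0)&1&(z_3z_0)&1\\
(z_\ell z_1z_0)&\ell-2&(z_3z_2z_0)&1\\
(z_\ell^2z_1z_0)&\binom{\ell-2}{2}&(z_3z_1z_0)&1
\end{array}
\]
The list for case (ii) is obtained from case (i) by the substitution
$z_i\mapsto z_{\ell-i}$. Let $d_c$ be the common degree of the letters of
$\cA_c$. Let $\cP_\Delta$ be the set of tuples of partitions
$\bnu=(\nu^1,\dots,\nu^s)$ such that $\nu^c$ has at most $|\cA_c|$ rows and
$\sum d_c|\nu^c|=n$. We order tuples with the same sizes $|\nu^c|$ by
componentwise dominance.

\subsection{Orbits of the congruence kernel}
Put $V'=V/\pi^{\ell-1}V$. Given a decomposition $V=C\oplus M\oplus D$, we
write $\Hom'(D,C)$ for $\Hom(D,C)$ modulo $\pi^{\ell-1}$. We regard its
elements as endomorphisms of $V'$ which vanish on $C\oplus M$. Let $\cN$ be
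the union of the sets $\Hom'(B,A)$ over all decompositions $V=A\oplus B$, and
let $\Omega$ be the set of $K$-conjugacy classes in $\cN$.

By the elementary divisor theorem, each $\xi\in\cN$ has a \emph{normal form}
\begin{equation}\label{normal}
V=A\oplus W\oplus B,\qquad A=\bigoplus_{i=0}^{\ell-2}A_i,\qquad
B=\bigoplus_{i=0}^{\ell-2}B_i.
\end{equation}
Here $\xi$ vanishes on $A\oplus W$, and on $B_i$ it is $\pi^i\theta_i$ for an
isomorphism $\theta_i\colon B_i\to A_i$. The ranks $j_i$ of the $A_i$, subject
to $2\sum j_i\le n$, classify the $G$-orbits in $\Omega$. For
$0\le i\le\ell-2$ define subspaces of $\bar V$ by
\[
I_i=\{\bar v\mid\pi^iv\in\xi V'+\pi^{i+1}V'\},\qquad
J_i=\{\bar v\mid\xi v\in\pi^{i+1}V'\},
\]
where $v$ runs over $V'$. Put $I_{-1}=0$, $J_{-1}=\bar V$, $I=I_{\ell-2}$ and
$J=J_{\ell-2}$. In the normal form,
\[
I_i=\bar A_0\oplus\dots\oplus\bar A_i,\qquad
J_i=\bar A\oplus\bar W\oplus\bar B_{i+1}\oplus\dots\oplus\bar B_{\ell-2}.
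\]
The rule $v\mapsto\pi^{-i}\xi v$ induces an isomorphism
$\xi_i\colon J_{i-1}/J_i\to I_i/I_{i-1}$, which is $\bar\theta_i$ in the
normal form. These data are $G$-equivariant in $\xi$, so they depend only on
the class $\omega\in\Omega$ of $\xi$. Let $G_\omega$ be the stabilizer of
$\omega$, and put $H_\omega=G_\omega/K$.

\begin{lem}\label{orbits}
\begin{enumerate}
\item[(a)] The group $H_\omega$ consists of all elements of $\GL(\bar V)$
which preserve every $I_i$ and $J_i$ and commute with every $\xi_i$.
\item[(b)] Let $V=C\oplus M\oplus D$. Then $\omega$ meets $\Hom'(D,C)$ if and
only if $I\subset\bar C$ and $\bar C\oplus\bar M\subset J$. In that case the
intersection is a single $K_C\times K_D$-orbit.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The conditions are necessary by equivariance. An element satisfying them
is block upper triangular for \eqref{normal}, and we lift it to a block upper
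triangular $g$. Identify $B_i$ with $A_i$ by $\theta_i$, and let $(a_{rs})$
and $(b_{rs})$ be the diagonal blocks of $g$ on $A$ and $B$. Then $g$ commutes
with $\xi$ provided that $a_{rs}\pi^s=\pi^rb_{rs}$ for all $r,s$. The
conditions say that $\bar a_{rs}=0$ for $r>s$, that $\bar b_{rs}=0$ for $r<s$,
and that $\bar a_{rr}=\bar b_{rr}$. So we may choose the lift with
$b_{rs}=\pi^{s-r}a_{rs}$ for $r\le s$ and $a_{rs}=\pi^{r-s}b_{rs}$ for $r>s$.

(b) Necessity follows from the definitions of $I$ and $J$. Conversely, suppose
that the inclusions hold, and put $\xi\in\omega$ in normal form. Lift
$\bar C\subset\bar C\oplus\bar M$ to a chain of summands between $A$ and
$A\oplus W$. An element of $K$ which moves this chain to $C\subset C\oplus M$
conjugates $\xi$ into $\Hom'(D,C)$. Finally, let $\xi,\xi'\in\Hom'(D,C)$
satisfy $g\xi=\xi'g$ with $g\in K$. Comparing blocks gives
$g_{CC}\,\xi=\xi'g_{DD}$, with $g_{CC}\in K_C$ and $g_{DD}\in K_D$.
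\end{proof}

\subsection{Free submodules}
For a subspace $S\subset\bar V$, let $Y_S$ be the set of direct summands $A$
of $V$ with $\bar A=S$. Fix an additive character $\psi$ of $\fo_\ell$ which
is non-trivial on $\pi^{\ell-1}\fo_\ell$. If $V=A\oplus B$ and $\bar A=S$,
then the points of $Y_S$ are the graphs $A_Z=(1+Z)A$ with $Z\in\pi\Hom(A,B)$.
The characters of $\pi\Hom(A,B)$ give a basis
\[
f_\xi(A_Z)=\psi(\tr\xi Z)\qquad(\xi\in\Hom'(B,A))
\]
of $\bC(Y_S)$. Let $\cY_S^\omega$ be the span of the $f_\xi$ with
$\xi\in\omega$. By Lemma \ref{orbits}(b),
\begin{equation}\label{Ydec}
\bC(Y_S)=\bigoplus_{\omega\,:\,I\subset S\subset J}\cY_S^\omega,
\end{equation}
and these summands are non-zero. For $I\subset S$ define the $K$-map
\[
\rho_S\colon\bC(Y_I)\to\bC(Y_S),\qquad
(\rho_Sf)(A)=\sum_{C\in Y_I,\ C\subset A}f(C).
\]

\begin{prop}\label{free}
\begin{enumerate}
\item[(a)] Each summand in \eqref{Ydec} is an irreducible $K$-module. It does
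not depend on $(A,B)$, and $g\cY_S^\omega=\cY_{gS}^{g\omega}$ for all
$g\in G$.
\item[(b)] If $I\subset S\subset J$, then $\rho_S$ maps $\cY_I^\omega$
isomorphically onto $\cY_S^\omega$.
\item[(c)] Two such summands $\cY_S^\omega$ and $\cY_{S'}^{\omega'}$ are
isomorphic $K$-modules only if $\omega=\omega'$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $Q\subset K$ be generated by $K_A\times K_B$ and the elements $1+Z$.
The elements $1+Z$ act on the $f_\xi$ by distinct characters, and
$K_A\times K_B$ permutes the $f_\xi$ by conjugating $\xi$. By Lemma
\ref{orbits}(b), the summands in \eqref{Ydec} are pairwise inequivalent
irreducible $Q$-modules.

For $y\in\Hom(B,A)$ we have
\[
(1+y)A_Z=A_{Z(1+yZ)^{-1}},\qquad 1+yZ\in K_A.
\]
So $1+y$ preserves each $K_A\times K_B$-orbit in $Y_S$. It follows that the
stabilizers of $A$ in $K$ and in $Q$ have the same orbits on $Y_S$. Both
groups are transitive on $Y_S$, so $\End_K\bC(Y_S)=\End_Q\bC(Y_S)$ by
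dimension. Thus the summands are pairwise inequivalent irreducible
$K$-modules.

The element $1+y$ normalizes $K$, so it permutes the summands. It fixes the
non-zero $K_A\times K_B$-invariant function
$\sum_{\xi\in\omega\cap\Hom'(B,A)}f_\xi$, and hence preserves $\cY_S^\omega$.
It also fixes $\omega$, since it commutes with $\Hom'(B,A)$. Now any $g\in G$
carries the space defined by $(A,B,\omega)$ to the space defined by
$(gA,gB,g\omega)$. The group generated by $K$ and the elements $1+y$ is
transitive on the decompositions with $\bar A=S$. This proves independence of
$(A,B)$, and then equivariance.

(b) Write $V=C\oplus M\oplus D$ with $\bar C=I$ and $\bar C\oplus\bar M=S$,
and take $\xi\in\omega\cap\Hom'(D,C)$. The members of $Y_I$ inside
$(C\oplus M)_Z$ are the modules $(1+Z)(1+u)C$ with $u\in\pi\Hom(C,M)$. As
$\xi u=0$, the value of $f_\xi\in\cY_I^\omega$ on such a module is
$\psi(\tr\xi Z(1+u))=\psi(\tr(1+u)\xi Z)$. Therefore
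\[
\rho_Sf_\xi=\sum_uf_{(1+u)\xi}.
\]
Since $(1+u)\xi=(1+u)\xi(1+u)^{-1}\in\omega$, this function lies in
$\cY_S^\omega$. It is positive at $Z=0$, so (b) follows from irreducibility.

(c) Write $V=C\oplus M\oplus M'\oplus D$ with $S=\bar C\oplus\bar M$ and
$S'=\bar C\oplus\bar M'$. We bring a pair $(A,A')\in Y_S\times Y_{S'}$ to a
standard form using $K$. First arrange that $A=C\oplus M$. Next, by an element
which is the identity on $C\oplus M\oplus D$, arrange that $A'\supset M'$.
Then $A'=M'\oplus(1+u+Z)C$ with $u\in\pi\Hom(C,M)$ and $Z\in\pi\Hom(C,D)$.
Applying $1-u$, we may take $u=0$.

So the number of $K$-orbits on $Y_S\times Y_{S'}$ is at most the number of
$K_C\times K_D$-orbits on $\pi\Hom(C,D)$. A group of automorphisms of a finite
abelian group has as many orbits on it as on its dual, which here is
$\Hom'(D,C)$. By Lemma \ref{orbits}(b) we obtain
\[
\dim\Hom_K\big(\bC(Y_S),\bC(Y_{S'})\big)\le
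\#\{\omega\mid I\subset S\cap S',\ S+S'\subset J\}.
\]
The left side counts the pairs $(\omega,\omega')$ with
$\cY_S^\omega\cong\cY_{S'}^{\omega'}$. By (b), every $\omega$ on the right
gives such a pair $(\omega,\omega)$. There can thus be no other pairs.
\end{proof}

Put $\eta_\omega=\cY_I^\omega$. By Proposition \ref{free}, this is a
representation of $G_\omega$ whose restriction to $K$ is irreducible and has
inertia group $G_\omega$. By Clifford theory \cite[Theorem 6.11 and Corollary
6.17]{Is}, the map
\[
\tau\longmapsto\Phi_\omega(\tau)=\Ind_{G_\omega}^G(\eta_\omega\otimes\tau)
\]
is a bijection from the irreducible representations of $H_\omega$ onto those
of $G$ which contain $\eta_\omega|_K$.

For an integer $a$ prime to $p$, let $t_a\in G$ act by $a$ on $A$ and
trivially on $W\oplus B$ in \eqref{normal}. Then $t_a\omega=a\omega$. Since
$G_{a\omega}=G_\omega$, the element $t_a$ normalizes $G_\omega$. Each
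$\sigma\in\Aut(\bC)$ satisfies $\sigma\psi=\psi(a\,\cdot)$ for some such $a$,
and then $\sigma\eta_\omega=\eta_{a\omega}=t_a\eta_\omega$. Consequently
\begin{equation}\label{galois}
\sigma\Phi_\omega(\tau)\cong\Phi_\omega(\tau'),\qquad\text{where }
\tau'(h)=\sigma\big(\tau(t_aht_a^{-1})\big).
\end{equation}

\subsection{Reduction to the residue field}
In this subsection $\Delta$ may be any subset of $\{0,1,\ell-1,\ell\}$.
Consider flags $F=(U\subset S\subset U')$ in $\bar V$, with $U=S$ if $\ell=2$.
We give $F$ the weight
\[
z_\ell^{\dim U}z_{\ell-1}^{\dim S/U}z_1^{\dim U'/S}z_0^{\dim\bar V/U'}.
\]
A submodule $x\in X_\Delta$ determines such a flag, of the same weight as $x$:
\[
U=\bar x,\qquad S=\{\bar v\mid\pi^{\ell-2}v\in x\},\qquad
U'=\{\bar v\mid\pi^{\ell-1}v\in x\}.
\]
Let $\Fl^\omega$ be the set of flags satisfying
\begin{equation}\label{Flomega}
I\subset S\subset J,\qquad I_0\subset U,\qquad U'\subset J_0,\qquad
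\xi_1(U')\subset U/I_0.
\end{equation}
Here $\xi_1$ is viewed as a map $J_0\to\bar V/I_0$, and the last condition is
omitted if $\ell=2$. Let $\Fl^\omega_\la$ be the part of weight $z^\la$, and
let $\Fl^\omega_\Delta$ be the union of the $\Fl^\omega_\la$ with all parts in
$\Delta$. Since $\Fl^{a\omega}=\Fl^\omega$, these sets are permuted by the
$t_a$ as well as by $H_\omega$.

\begin{thm}\label{reduction}
Let $\omega$ run over representatives of the $G$-orbits in $\Omega$. If all
parts of $\la$ lie in $\{0,1,\ell-1,\ell\}$, then
\[
\bC(X_\la)\cong\bigoplus_\omega\Phi_\omega\big(\bC(\Fl^\omega_\la)\big).
\]
Moreover,
$\cH_\bC(G,X_\Delta)\cong\prod_\omega\cH_\bC(H_\omega,\Fl^\omega_\Delta)$.
This isomorphism is defined over $\bQ$ provided that, for each $\omega$, the
$t_a$ commute with $\cH(H_\omega,\Fl_\Delta^\omega)$.
\end{thm}

\begin{proof}
Let $X_F$ be the set of submodules in $X_\Delta$ with flag $F$. For $A\in Y_S$
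put
\[
x(A)=\{v\in A\mid\bar v\in U\}+\pi^{\ell-1}U'.
\]
Write $V=A\oplus B$, $A=A^1\oplus A^2$ and $B=B^1\oplus B^2$, with
$\bar A^1=U$ and $S\oplus\bar B^1=U'$. Then
$x(A)=A^1\oplus\pi A^2\oplus\pi^{\ell-1}B^1$. By the elementary divisor
theorem, $A\mapsto x(A)$ maps $Y_S$ onto $X_F$. The construction is
$G$-equivariant in $(A,F)$. We use it to regard $\bC(X_F)$ as a subspace of
$\bC(Y_S)$.

We have $x(A_Z)=x(A_{Z'})$ if and only if $Z-Z'$ lies in the subgroup
\[
\{Z\mid Z(A^1\oplus\pi A^2)\subset\pi^{\ell-1}B^1\}.
\]
So $\bC(X_F)$ is spanned by the $f_\xi$ for which $\xi$ annihilates this
subgroup. Computing the trace pairing block by block, this means that in $V'$
\[
\xi B\subset A^1+\pi A^2,\qquad \xi B^1\subset\pi A^1+\pi^2A^2.
\]
The first inclusion says that $I_0\subset U$. Given this, the second says that
$U'\subset J_0$ and $\xi_1(U')\subset U/I_0$. Hence $\bC(X_F)$ is the sum of
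the $\cY_S^\omega$ for which $F\in\Fl^\omega$.

For $F\in\Fl^\omega$, let $\iota_F\colon\eta_\omega\to\bC(X_F)$ be the
embedding given by $\rho_S$. It satisfies $g\iota_F=\iota_{gF}\,g$ for all
$g\in G$. By Proposition \ref{free}, the $\eta_\omega$-isotypic component of
the $K$-module $\bC(X_\Delta)$ is
\[
\bigoplus_{F\in\Fl^\omega_\Delta}\iota_F(\eta_\omega)\cong
\eta_\omega\otimes\bC(\Fl^\omega_\Delta)
\]
as a $G_\omega$-module. Since $G$ permutes these components, the first
assertion follows. By Schur's lemma, an operator $T$ commutes with $G$ exactly
when, for all $\omega\in\Omega$, $f\in\eta_\omega$ and $g\in G$,
\[
T\iota_Ff=\sum_{F'}T_\omega(F',F)\,\iota_{F'}f,\qquad
T_{g\omega}(gF',gF)=T_\omega(F',F).
\]
So $T\mapsto(T_\omega)$ is the asserted isomorphism over $\bC$.

Suppose that $\sigma\psi=\psi(a\,\cdot)$. As $\rho_S$ has rational entries,
$(\sigma T)_{a\omega}=\sigma(T_\omega)$. Taking $g=t_a$ above gives
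$(\sigma T)_{a\omega}=t_a(\sigma T)_\omega t_a^{-1}$. Under the stated
hypothesis we conclude that $(\sigma T)_\omega=\sigma(T_\omega)$.
\end{proof}

\subsection{Cellular bases and multiplicities}
We return to the notation of \S\ref{param}. A \emph{$\bnu$-tableau} is a tuple
$\sT=(\sT^1,\dots,\sT^s)$, where $\sT^c$ is a semistandard tableau of shape
$\nu^c$ on the alphabet $\cA_c$. Its weight is the product of the weights of
the $\sT^c$.

\begin{thm}\label{main}
Let $\Delta$ be one of the sets in \eqref{list}. For every $\fo$ and every $n$
there is an isomorphism of $\bQ$-algebras, preserving weights,
\[
\Psi\colon\cH(G,X_\Delta)\longrightarrow
\prod_{d_1m_1+\dots+d_sm_s=n}\ \bigotimes_{c=1}^s\cS(\cA_c,m_c).
\]
Suppose that all parts of $\la$ lie in $\Delta$. Then the elements
\[
\mathbf c^\bnu_{\sS\sT}=
\Psi^{-1}\big(\varphi_{\sS^1\sT^1}\otimes\dots\otimes\varphi_{\sS^s\sT^s}\big),
\]
where $\bnu\in\cP_\Delta$ and $\sS,\sT$ are $\bnu$-tableaux of weight $z^\la$,
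form a cellular basis of $\cH_\la$.
\end{thm}

\begin{proof}
We compute the factors in Theorem \ref{reduction}. Let $\omega$ have
invariants $j_0,\dots,j_{\ell-2}$.

\emph{Case} (i). Here $U=S$, so the second and fourth conditions in
\eqref{Flomega} follow from the first. Put $E=J_0/I$ and $E_h=J_{\ell-1-h}/I$
for $1\le h\le\ell-1$. The steps of this flag have dimensions
$e_1=n-2\sum j_i$ and $e_h=j_{\ell-h}$ for $h\ge2$. The set
$\Fl^\omega_\Delta$ consists of the chains $S/I\subset U'/I$ in $E$ with
$S/I\subset E_1$. By Lemma \ref{orbits}(a), $H_\omega$ acts on it through the
full stabilizer of $E_\bullet$. We have $\dim I=j_0+e_2+\dots+e_{\ell-1}$ and
$\dim\bar V/J_0=j_0$. So the weight of a flag is $(z_\ell z_0)^{j_0}$ times
its weight in Proposition \ref{parabolic}, for the alphabets
\[
\cB_1=(z_\ell,z_1,z_0),\qquad\cB_h=(z_\ell z_1,z_\ell z_0)\quad(2\le h\le\ell-1).
\]
The letters $w_hv_i$ are $z_\ell z_1z_0$ for $h=1$ and $z_\ell^2z_1z_0$ for
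$h\ge2$. These are the alphabets in the table. The integers $j_0,m_h,r_{hi}$
determine all the $j_i$, and the only relation among them is
\[
n=m_1+2\sum_{h\ge2}m_h+2j_0+3\sum_ir_{1i}+4\sum_{2\le h<i}r_{hi}.
\]
Finally, $t_a$ acts trivially on $\bar V/I$, and hence on $\Fl^\omega_\Delta$.
Theorem \ref{reduction} now yields $\Psi$.

\emph{Case} (ii). Orthogonal complement for the standard bilinear form on $V$
replaces each part $\la_i$ by $\ell-\la_i$. It is equivariant for the
automorphism $g\mapsto(g^{\mathrm t})^{-1}$ of $G$. So this case follows from
case (i).

\emph{Case} (iii). Here $J_0/I_0=\bar A_1\oplus\bar W\oplus\bar B_1$, and
$\xi_1$ identifies $\bar B_1$ with $\bar A_1$. By \eqref{Flomega} and Lemma
\ref{orbits}(a), $\Fl^\omega_\Delta$ is the set $\cZ$ of Proposition
\ref{linked}, and $H_\omega$ acts on it through the whole group $\Gamma$. The
weights differ by the factor $(z_3z_0)^{j_0}$. The integers $j_0,m_1,m_2,r,r'$
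determine $j_1$, and the only relation among them is
$n=m_1+2m_2+2j_0+3r+3r'$. The last assertion of Proposition \ref{linked} is
the hypothesis needed in Theorem \ref{reduction}. Again we obtain $\Psi$.

In each case, Theorem \ref{MDJ} shows that the $\mathbf c^\bnu_{\sS\sT}$, with
$\sS$ and $\sT$ of arbitrary weights, form a cellular basis of
$\cH(G,X_\Delta)$. Multiplication on both sides by $1_{z^\la}$ fixes the
elements in the statement and kills the others. So the former are a basis of
$\cH_\la=1_{z^\la}\cH(G,X_\Delta)1_{z^\la}$, and both conditions for
cellularity are inherited.
\end{proof}

\begin{cor}\label{decomp}
There are pairwise inequivalent, absolutely irreducible representations
$\cV_\bnu$ of $G$ over $\bQ$, indexed by $\bnu\in\cP_\Delta$, such that for
every $\la$ with all parts in $\Delta$
\[
\cF_\la\cong\bigoplus_{\bnu\in\cP_\Delta}\cV_\bnu^{\,m_\bnu(\la)},
\qquad\text{where}\quad
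\sum_\la m_\bnu(\la)z^\la=\prod_{c=1}^ss_{\nu^c}(\cA_c).
\]
Thus $m_\bnu(\la)$ is the number of $\bnu$-tableaux of weight $z^\la$, and it
is independent of $\fo$.
\end{cor}

\begin{proof}
By Theorems \ref{MDJ} and \ref{main}, $\cH(G,X_\Delta)$ is split semisimple,
with simple modules $W_\bnu=\bigotimes_cW_{\nu^c}$. The double centralizer
theorem gives $\bQ(X_\Delta)=\bigoplus\cV_\bnu\otimes W_\bnu$, where the
$\cV_\bnu$ are pairwise inequivalent and $\End_G(\cV_\bnu)=\bQ$. Now apply
$1_{z^\la}$.
\end{proof}

\begin{example}
Let $\ell=2$ and $\la=(2^a1^b0^c)$. The constituents are indexed by an integer
$0\le j\le\min(a,c)$ and a partition $\nu$ of $n-2j$, and the multiplicity is
the Kostka number $K_{\nu,(a-j,b,c-j)}$. For $\ell=3$ and $\la=(3,2,1,0)$
there are thirteen constituents. Four have multiplicity $3$, one has
multiplicity $2$ and eight have multiplicity $1$, so $\dim\cH_\la=48$.
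\end{example}

\begin{remark}
The basis in Theorem \ref{main} is transported from the residue field. We do
not claim that it coincides with the geometric basis of \cite{OS1} in the
range where the latter is defined.
\end{remark}

\section{The Remaining Types}

A reduced $\la$ which is not of finite type has $\ell\ge4$. Either it has a
part between $2$ and $\ell-2$, or its set of parts is exactly
$\{0,1,\ell-1,\ell\}$. We treat the two possibilities in turn.

\begin{lem}\label{middle}
Let $\la$ be reduced, with $2\le\la_i\le\ell-2$ for some $i$. Then
$\bC(X_\la)$ has at least $q-1$ inequivalent irreducible constituents. If
$q\ge4$, one of them has a non-rational character.
\end{lem}

\begin{proof}
Note that $1<i<n$. Let $\omega$ be the class of the map which sends $e_n$ to
$\pi^{\ell-3}e_1$ and the other basis vectors to zero. Then $I=k\bar e_1$, and
$J$ is spanned by $\bar e_1,\dots,\bar e_{n-1}$. Let $G_1$ be the normal
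subgroup of $G_\omega$ which acts trivially on $J/I$. We regard a character
$\chi$ of $k^\times$ as the character $g\mapsto\chi(\bar g_{11})$ of
$G_\omega$. Let $\Gamma$ be the stabilizer of $x_\la$ in $G_1$. We claim that
$\eta_\omega\otimes\chi$ has a non-zero $\Gamma$-fixed vector.

Let $B$ be the span of $e_2,\dots,e_n$, and identify $y\in\pi B$ with the line
in $Y_I$ spanned by $e_1+y$. Then $\eta_\omega$ consists of the functions with
\[
f(y+y')=\psi(\pi^{\ell-3}y'_n)f(y)\qquad(y'\in\pi^2B).
\]
Those supported on a given coset of $\pi^2B$ form a one-dimensional space. The
group $G_\omega$ permutes these cosets, since they are the fibres of reduction
modulo $\pi^2$. Let $f\in\eta_\omega$ be supported on the coset of $\pi e_i$,
with $f(\pi e_i)=1$.

Let $g\in\Gamma$. We have $\bar g_{ii}=1$, and \eqref{stab} gives $g_{n1}=0$
and $g_{i1}\equiv g_{ni}\equiv0\pmod{\pi^2}$. So $g$ sends the point $\pi e_i$
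to a point $y$ with
\[
y_i\equiv\pi g_{11}^{-1}\pmod{\pi^2},\qquad y_n\equiv0\pmod{\pi^3}.
\]
If $g$ preserves the coset of $\pi e_i$, it follows that $\bar g_{11}=1$ and
$f(y)=1$. In that case $\chi(g)=1$ and $gf=f$. Therefore
$\sum_{g\in\Gamma}\chi(g)\,gf$ is non-zero at $\pi e_i$, which proves the
claim.

By Frobenius reciprocity, the irreducible $G_1$-module
$\eta_\omega\otimes\chi$ occurs in $\bC(X_\la)$. Hence $\bC(X_\la)$ has a
constituent $\Phi_\omega(\tau)$ such that $\tau|_{G_1}$ contains $\chi$. As
$\chi$ is a character of $G_\omega$ and $G_1$ is normal, $G_1$ acts on $\tau$
by $\chi$. The $q-1$ characters $\chi$ have distinct restrictions to $G_1$, so
they give inequivalent constituents. Conjugation by $t_a$ preserves $G_1$ and
the entry $g_{11}$. So by \eqref{galois}, a constituent with rational
character can only come from a rational valued $\chi$. For $q\ge4$ not every
$\chi$ is rational valued.
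\end{proof}

\begin{lem}\label{four}
Let $\ell\ge4$, and suppose that the set of parts of $\la$ is
$\{0,1,\ell-1,\ell\}$. Then $\bC(X_\la)$ has at least $(q-3)/2$ inequivalent
irreducible constituents. If $q\ge8$, one of them has a non-rational
character.
\end{lem}

\begin{proof}
Take $\omega$ with $j_{\ell-2}=2$ and all other $j_i=0$. Since $\ell-2\ge2$,
only the first condition in \eqref{Flomega} remains. The map $\xi_{\ell-2}$
identifies $\bar V/J$ with the plane $I$, and $H_\omega$ maps onto $\GL(I)$.

Consider the flags in $\Fl^\omega_\la$ for which both $U\cap I$ and $(U'+J)/J$
are lines. They form an $H_\omega$-set which maps equivariantly to
$\mathbb P(I)\times\mathbb P(I)$. This map is onto. Indeed, let $a,b,c,e\ge1$
be the multiplicities of $\ell,\ell-1,1,0$ in $\la$. Choose
$W_1\subset W_2\subset W_3\subset\bar W$ with steps of dimensions
$a-1,b-1,c-1,e-1$. For any lines $L\subset I$ and $L'\subset\bar B$, the flag
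\[
L\oplus W_1\ \subset\ I\oplus W_2\ \subset\ I\oplus W_3\oplus L'
\]
is a preimage of $(L,L')$.

Thus $\bC(\Fl^\omega_\la)$ contains the permutation representation of
$\GL_2(k)$ on the cosets of the diagonal torus. For a character $\chi$ of
$k^\times$ with $\chi^2\ne1$, let $\tau_\chi$ be the irreducible principal
series representation induced from $\chi\otimes\chi^{-1}$. The torus has an
orbit on the projective line whose stabilizer is the centre, and the centre
acts trivially on $\tau_\chi$. So $\tau_\chi$ has a non-zero vector fixed by
the torus. By Theorem \ref{reduction}, $\Phi_\omega(\tau_\chi)$ occurs in
$\bC(X_\la)$. We have $\tau_\chi\cong\tau_{\chi'}$ only for
$\chi'=\chi^{\pm1}$, which gives the count.

As $t_a$ is a scalar on $I$, \eqref{galois} gives
$\sigma\Phi_\omega(\tau_\chi)\cong\Phi_\omega(\tau_{\sigma\chi})$. If $q\ge8$,
a character of order $q-1$ has more than two Galois conjugates. For such a
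$\chi$, the character of $\Phi_\omega(\tau_\chi)$ is not rational.
\end{proof}

\begin{thm}\label{converse}
For a reduced type $\la$ the following are equivalent.
\begin{enumerate}
\item The type $\la$ is of finite type.
\item The list of multiplicities of the irreducible constituents of
$\bC(X_\la)$ is the same for all $\fo$.
\item The number of these constituents is bounded as $\fo$ varies.
\item The $\bQ$-algebra $\cH_\la$ is cellular for every $\fo$.
\item The $\bQ$-algebra $\cH_\la$ is cellular for some $\fo$ with $q\ge8$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{main} and Corollary \ref{decomp} show that (1) implies (2) and
(4), and these imply (3) and (5) respectively. Suppose that (1) fails. Then
(3) fails by Lemmas \ref{middle} and \ref{four}. If the semisimple algebra
$\cH_\la$ were cellular, it would be a product of matrix algebras over $\bQ$.
Every irreducible constituent of $\bC(X_\la)$ would then have a rational
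character. The same lemmas exclude this for $q\ge8$, so (5) fails as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BO1} U. Bader and U. Onn, \emph{Geometric representations of
$\GL(n,R)$, cellular Hecke algebras and the embedding problem}, J. Pure Appl.
Algebra \textbf{208} (2007), 905--922.

\bibitem{BO2} U. Bader and U. Onn, \emph{On some geometric representations of
$\GL(n,\mathcal O)$}, arXiv:math/0404408.

\bibitem{CN} P. S. Campbell and M. Nevins, \emph{Branching rules for
unramified principal series representations of $\GL(3)$ over a $p$-adic
field}, J. Algebra \textbf{321} (2009), 2422--2444.

\bibitem{CMO} T. Crisp, E. Meir and U. Onn, \emph{Functor morphing and
representations of automorphism groups of modules}, arXiv:2308.03248.

\bibitem{DJ} R. Dipper and G. James, \emph{The $q$-Schur algebra}, Proc.
London Math. Soc. (3) \textbf{59} (1989), 23--50.

\bibitem{GL} J. J. Graham and G. I. Lehrer, \emph{Cellular algebras}, Invent.
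Math. \textbf{123} (1996), 1--34.

\bibitem{Hi} G. Hill, \emph{On the nilpotent representations of
$\GL_n(\mathcal O)$}, Manuscripta Math. \textbf{82} (1994), 293--311.

\bibitem{Is} I. M. Isaacs, \emph{Character theory of finite groups}, Academic
Press, 1976.

\bibitem{La} Y. Lavi, \emph{The spectrum of free projective geometries over
finite chain rings}, arXiv:2611.16443.

\bibitem{MWZ} P. Magyar, J. Weyman and A. Zelevinsky, \emph{Multiple flag
varieties of finite type}, Adv. Math. \textbf{141} (1999), 97--118.

\bibitem{Ma} A. Mathas, \emph{Iwahori--Hecke algebras and Schur algebras of
the symmetric group}, University Lecture Series 15, Amer. Math. Soc., 1999.

\bibitem{Mu} G. E. Murphy, \emph{The representations of Hecke algebras of type
$A_n$}, J. Algebra \textbf{173} (1995), 97--121.

\bibitem{OS1} U. Onn and P. Singla, \emph{Geometric interpretation of Murphy
bases and an application}, J. Pure Appl. Algebra \textbf{216} (2012),
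314--322; arXiv:1101.2738.

\bibitem{OS2} U. Onn and P. Singla, \emph{On the unramified principal series
of $\GL(3)$ over non-archimedean local fields}, J. Algebra \textbf{397}
(2014), 1--17.

\bibitem{Se} J.-P. Serre, \emph{Linear representations of finite groups},
Graduate Texts in Mathematics 42, Springer, 1977.

\bibitem{Si} P. Singla, \emph{On representations of general linear groups over
principal ideal local rings of length two}, J. Algebra \textbf{324} (2010),
2543--2563.

\end{thebibliography}

\end{document}
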